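# Jordan decomposition and Lusztig induction for finite symplectic and orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every odd q we construct a Jordan decomposition of the characters of Sp₂ₙ(q), O^±₂ₙ(q) and SO^±₂ₙ(q) that commutes with Lusztig induction from all rational Levi subgroups. It is defined by a closed formula for character values at transvections and reflections. For Sp and O it is unique once it is fixed in rank one. For Sp, certain Levi subgroups must carry a diagonal twist, and the untwisted statement fails already for Sp₄(q).

## 1. Introduction

Throughout, q is odd. We treat two cases, (Sp) and (O), in which V is a nondegenerate symplectic, respectively quadratic, space of dimension 2n over $\mathbb F_q$. Let $G=G_V$ be its full isometry group, with dual group $G^*=\mathrm{SO}_{2n+1}$, respectively $\mathrm O(V)$. We use one letter for an algebraic group and for its rational points.

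A *Levi subgroup* is the centralizer of a rational torus. It has the form
$$L=M\times G_{V_0},\qquad M=\prod_i \mathrm{GL}_{a_i}(q^{d_i})\times\prod_j \mathrm U_{b_j}(q^{e_j}),$$
and we put $b(L)=\sum_j b_j$. Write $R_L^G$ for Lusztig induction, $\varepsilon_G=(-1)^{\mathbb F_q\text{-rank of }G}$, and $\dot R_L^G=\varepsilon_G\varepsilon_LR_L^G$.

Let $s\in G^{*\circ}$ be semisimple and let $C=C_{G^*}(s)$. A *Jordan decomposition*, or Lusztig correspondence, is a bijection $\mathcal E(G,s)\to\mathcal E(C,1)$ whose linear extension sends each $\dot R_T^G(\hat s)$ to $\dot R_{T^*}^C(1)$. We write $\rho^\sharp$ for the uniform projection of $\rho$. We write $c:\rho\mapsto\rho^c$ for conjugation by a similitude with nonsquare multiplier.

### 1.1 Previous results

* Pan [Pan] proved that $\rho^\sharp$ determines $\rho$ up to $c$ and, in case (O), up to tensoring with det. He singled out Jordan decompositions by compatibility with *parabolic* induction, together with a theta-correspondence normalization on infinitely many "basic" characters.
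* Wang [Wan] obtained, for large q, one choice compatible with parabolic induction and with all the theta correspondences.
* Li, Shan and Zhang [LSZ] proved that $\rho$ is determined by $\rho^\sharp$ and two power series arising from a categorical action.
* Arote and Mishra [AM26] constructed, for all connected reductive groups in characteristic at least 5, a Jordan decomposition commuting with *parabolic* induction.
* Commutation with *Lusztig* induction is known for classical groups with connected centre [FS89], [GM, Thm. 4.7.2]. The general question is recorded as open in [AM22].

Related work includes Waldspurger's study of quadratic unipotent characters for large q [Wal] and the categorical Jordan decompositions of [LY] and [Et]. I do not use these, and I do not compare my normalization with theirs or with the theta normalizations.

### 1.2 Results

Splitting $s$ by eigenvalues gives $C\cong C_0\times C_+\times C_-$.

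* $C_0$ belongs to the eigenvalues other than ±1 and is a product of general linear and unitary groups.
* $C_-$ belongs to the eigenvalue −1 and is a full even orthogonal group.
* $C_+$ is an odd special orthogonal group in case (Sp) and a full even orthogonal group in case (O).

Call a sign $\nu$ *relevant* if $C_\nu$ is even orthogonal. So only $\nu=-$ is relevant in case (Sp), and both signs are relevant in case (O).

Lusztig attaches to each irreducible character a *label* $\Lambda=(x,\Lambda_+,\Lambda_-)$. Here $x$ records the part of $s$ without eigenvalues ±1 together with a unipotent character of $C_0$. The $\Lambda_\pm$ are symbols, determined only up to transposition $(A,B)^t=(B,A)$. A *labelling* $\Lambda\mapsto\rho_\Lambda$ refines this to a bijection in which the relevant symbols are ordered.

Let $\chi$ be the quadratic character of $\mathbb F_q^\times$, and put $\theta_+=1$ and $\theta_-=\chi$. Fix $\gamma$ with $\gamma^2=\chi(-1)q$. Put
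$$t_{v,a}(y)=y+a\langle y,v\rangle v .$$
In case (Sp), let $\mathcal T_V$ be the set of transvections $t_{v,a}$ and let $\kappa_V=\gamma^{-1}$. In case (O), let $\mathcal T_V$ be the set of reflections, that is, of the $t_{v,a}$ with $a\langle v,v\rangle=-2$, and let $\kappa_V=\epsilon_V=\pm1$ be the type of V. For relevant $\nu$ define a central element and its eigenvalue by
$$Z_V^\nu=\kappa_V\,q^{1-n}\sum_{t_{v,a}\in\mathcal T_V}\theta_\nu(a)\,t_{v,a},\qquad z_\nu(\rho)=\rho(Z_V^\nu)/\rho(1).$$
For an ordered symbol $\Sigma=(A,B)$ of even defect put
$$z(\Sigma)=q^{1-(|A|+|B|)/2}\Big(\sum_{a\in A}q^a-\sum_{b\in B}q^b\Big).$$
Then $z(\Sigma^t)=-z(\Sigma)$, and $z(\Sigma)=0$ only if $\Sigma=\Sigma^t$.

**Theorem A.** *There is a unique labelling such that $z_\nu(\rho_\Lambda)=z(\Lambda_\nu)$ for all $\Lambda$ and all relevant $\nu$. In case (Sp) this says that, for $\rho=\rho_\Lambda$ and $t=t_{v,1}$,*
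$$\rho(t)-\rho^c(t)=\frac{2\gamma q^{n-1}}{q^{2n}-1}\,z(\Lambda_-)\,\rho(1).$$
*Consequently, an irreducible character of $\mathrm{Sp}_{2n}(q)$ is determined by its uniform projection and its value at one transvection. An irreducible character of $\mathrm O^\pm_{2n}(q)$ is determined by its uniform projection and its values on the two classes of reflections.*

In particular, Theorem A labels the unipotent characters $\lambda_\Sigma$ of even orthogonal groups. Define
$$J(\rho_\Lambda)=x\otimes\lambda_{\Lambda_+}\otimes\lambda_{\Lambda_-}.$$
For $L=M\times G_{V_0}$, let $J^M$ be the unique Jordan decomposition of M, and put
$$J^L=J^M\otimes (J\circ c^{\,b(L)})\ \text{ in case (Sp)},\qquad J^L=J^M\otimes J\ \text{ in case (O)}.\tag{1}$$

**Theorem B.** *For all Levi subgroups $L\subset L'$ of G and all semisimple $s\in L^{*\circ}$,*
$$J^{L'}\circ\dot R_L^{L'}=\dot R_{C_{L^*}(s)}^{C_{L'^*}(s)}\circ J^L\qquad\text{on }\mathbb C\,\mathcal E(L,s).\tag{2}$$
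*The groups $\mathrm{SO}^\pm_{2n}(q)$ and their Levi subgroups also have Jordan decompositions satisfying (2).*

**Theorem C.** *(i) Consider families of Jordan decompositions, one for each V and each class of s, extended to Levi subgroups by (1). Exactly two families satisfy (2) in case (Sp), and exactly four in case (O). Each is determined by its restriction to $\mathrm{SL}_2(q)$, respectively $\mathrm O_2^+(q)$.*

*(ii) If $c^{\,b(L)}$ is omitted from (1), then no family satisfies (2) for $\mathrm{Sp}_4(q)$.*

Theorem A separates the characters that Pan's theorem leaves undistinguished, using one or two character values in place of the power series of [LSZ]. Theorems B and C replace parabolic induction by Lusztig induction, and infinitely many normalizations by one. To my knowledge these statements are new.

The use of the Mackey formula to control norms follows Malle [Ma]. The operator X of §4 is the one used in [DVV] and [LSZ].

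## 2. Standard facts

**Abacus.** Represent a symbol $(A,B)$ by beads on two runners. On runner 1 put beads at the positions $a+1-\lfloor(|A|+|B|)/2\rfloor$ for $a\in A\cup\mathbb Z_{<0}$. Fill runner 2 from B in the same way. A *site* is a position on a specified runner. A *single* is a position occupied on exactly one runner.

A *$(d,\epsilon)$-move* takes a bead from a position $y$ to an empty site at position $y+d$. That site is on the same runner if $\epsilon=1$ (a hook) and on the other runner if $\epsilon=-1$ (a cohook). The move raises the rank by $d$ and changes the defect by $1-\epsilon$ modulo 4. For even defect it changes $z$ by $\pm q^y(q^d-\epsilon)$.

For $m=(\nu,d,\epsilon)$, an *m-move* of a label is a $(d,\epsilon)$-move of $\Lambda_\nu$. The rank of a label is the integer $n$.

We use the following known results.

**(F1)** Lusztig induction is defined for the possibly disconnected groups occurring here [DM, §2]. It is transitive and respects Lusztig series. For semisimple $s$ put $G_s=C_G(s)^\circ$, and put $d_sf(u)=f(su)$ for unipotent $u\in G_s$. The character formulas are
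$$d_s\,{}^*\!R_L^G={}^*\!R_{L_s}^{G_s}\,d_s,\qquad d_sR_L^Gf=\sum_{g\in G:\ s\in{}^gL}\frac{|({}^gL)_s|}{|L|\,|G_s|}\,R_{({}^gL)_s}^{G_s}\,d_s({}^gf).$$
Also ${}^*\!R_L^G1=1$ and $\dot R_L^Gf(1)=|G:L|_{p'}f(1)$, where $p$ is the characteristic. The Mackey formula holds for connected groups, since $q>2$ [BM]. By the character formulas, $R_L^G$ therefore does not depend on a choice of parabolic subgroup.

**(F2)** ([Lu88], [AMR, Prop. 1.7], [Pan, §§8–9].) Jordan decompositions exist, and they multiply all degrees in a series by one constant. Let $\mathcal A=\langle\tau_+,\tau_-\rangle\cong(\mathbb Z/2)^2$ act on labels, with $\tau_\nu$ transposing $\Lambda_\nu$. On characters let $\tau_-=c$. Let $\tau_+$ be the identity in case (Sp) and $\rho\mapsto\rho^c\otimes\det$ in case (O). Then $\mathcal A$-equivariant labellings exist. The fibres of $\rho\mapsto\rho^\sharp$ are the $\mathcal A$-orbits, so Jordan decompositions differ exactly by permutations within orbits.

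**(F3)** Let $\tilde G$ be the connected conformal group of V. It has connected centre, and its Jordan decomposition $\tilde\rho_\lambda\leftrightarrow\lambda\in\mathcal E(C^\circ,1)$ commutes with Lusztig induction [FS89], [GM, Thm. 4.7.2]. By the construction in [Lu88] and [AMR], every Jordan decomposition of G sends
$$\mathrm{Ind}_{G^\circ}^G\mathrm{Res}^{\tilde G}_{G^\circ}\,\tilde\rho_\lambda\ \longmapsto\ \mathrm{Ind}_{C^\circ}^C\lambda .$$
The characters on the left are the $\mathcal A$-orbit sums. These inductions and restrictions commute with Lusztig induction. Hence (2) holds on $\mathcal A$-invariant functions, for any choice of Jordan decompositions.

**(F4)** (Asai; see [FS86, (3.1), (3.2)], [LM, Thm. 3.2], [Ma].) Let T be a torus of type $(d,\epsilon)$, as defined in §3. Lusztig induction of unipotent characters from $T\times\mathrm{SO}_k$ to $\mathrm{SO}_{k+2d}$ is a signed sum over $(d,\epsilon)$-moves of unordered symbols, with the usual convention for degenerate symbols. We shall not need the signs.

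**(F5)** ([Lu77], [Ca, §§13.7–13.8].) Symbols of defect $2k>0$ correspond to bipartitions, and a $(1,1)$-move adds a box. Parabolic induction of the corresponding unipotent characters is given by induction in Weyl groups of type B. The two characters obtained from the empty bipartition by a move on runner 1, respectively runner 2, have degree ratio $1:q^{2k}$.

## 3. Elementary operators

An *elementary torus of type $(d,\epsilon)$* is a maximal torus $T\subset G_W$, with $\dim W=2d$, that belongs to a $d$-cycle of sign $\epsilon$. Its group of rational points is cyclic of order $q^d-\epsilon$. In case (O) we have $\epsilon_W=\epsilon$.

On $\mathcal K=\bigoplus_V\mathbb C\,\mathrm{Irr}(G_V)$ define
$$R_{T,\theta}f=R_{T\times G_V}^{G_{W\oplus V}}(\theta\otimes f).$$
These operators commute with each other by transitivity. They commute with tensoring by det, by (F1). They commute with $c$, because T is centralized by similitudes of W with any multiplier. Let $\mathbf 1\in\mathcal K$ be the character of the trivial group.

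**Lemma 1.** *We have $R_{T,\theta}^*R_{T',\theta'}-R_{T',\theta'}R_{T,\theta}^*=\langle R_{T,\theta}\mathbf 1,R_{T',\theta'}\mathbf 1\rangle\,\mathrm{id}$. The scalar is $2d$ if $(T',\theta')=(T,\theta)$ and $\theta^2=1$.*

*Proof.* Let $L=C_G(T)$, $L'=C_G(T')$ and $K_g=L\cap{}^gL'$. We first check the Mackey formula
$${}^*\!R_L^GR_{L'}^Gf=\sum_{g\in G:\ [T,{}^gT']=1}\frac{|K_g|}{|L||L'|}\,R_{K_g}^L\,{}^*\!R_{K_g}^{{}^gL'}({}^gf),$$
where commutation refers to the algebraic tori. Apply $d_s$ for a semisimple $s\in L$. By (F1) and the Mackey formula in the connected group $G_s$, both sides become
$$\sum_{g:\ s\in{}^gL',\ [T,{}^gT']=1}\frac{|(K_g)_s|}{|L_s||L'|}\,R_{(K_g)_s}^{L_s}\,{}^*\!R_{(K_g)_s}^{({}^gL')_s}\,d_s({}^gf).$$

Now suppose T and ${}^gT'$ commute. Their weight planes are then among the weight planes of a common maximal torus. Each of the two sets of planes is one Frobenius orbit, so the sets are equal or disjoint.

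The disjoint case gives at most one double coset, by Witt's theorem, and contributes $R_{T',\theta'}R^*_{T,\theta}$. The equal case contributes a scalar independent of V, which we evaluate at $V=0$. Finally, $N_{G_W}(T)/T$ has $2d$ rational points, and they all fix $\theta$ if $\theta^2=1$. ∎

Put $\tilde R_L^G=R_L^G\circ c^{\,b(L)}$ in case (Sp), where $c$ acts on $G_{V_0}$. Put $\tilde R_L^G=R_L^G$ in case (O). Every class function on M is uniform. Every rational maximal torus of M is a product of elementary tori whose signs multiply to $(-1)^{b(L)}$. Hence $\tilde R$ commutes with $\mathcal A$ and is transitive.

For $m=(\nu,d,\epsilon)$ put $R_m=\tilde R_{T,\theta}$. Here T has type $(d,\epsilon)$, and $\theta$ is trivial if $\nu=+$ and has order 2 if $\nu=-$. Fix an equivariant labelling and set
$$r_m(\Lambda,\Theta)=\langle R_m\rho_\Lambda,\rho_\Theta\rangle\in\mathbb Z .$$

To treat both cases together, we order $\Lambda_+$ in case (Sp) as well, so that each character has two labels. In that case we set $r_m(\Lambda,\Theta)=0$ unless $\operatorname{def}\Theta_+-\operatorname{def}\Lambda_+$ has the value modulo 4 that an $m$-move would give. This amounts to taking two copies of $\mathcal K$, which $r_m$ either preserves or swaps. So the matrices $r_m$ still commute, are $\mathcal A$-equivariant and satisfy the relation of Lemma 1 with their own transposes.

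**Lemma 2.** *Let $\mathcal O,\mathcal O'$ be $\mathcal A$-orbits of labels. The entries of $r_m$ on $\mathcal O\times\mathcal O'$ all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. Each row and each column of this block contains as many nonzero entries as $m$-moves.*

*Proof.* By (F3) and (F4), the sum of the entries of the block is ± the number of $m$-moves from $\mathcal O$ to $\mathcal O'$. So the sum of their squares is at least that number. Equality holds only if the nonzero entries are all 1 or all −1.

Let $N_n$ be the number of labels of rank $n$. Let $S_n$ be the sum of $r_m(\Lambda,\Theta)^2$ over all $\Lambda$ of rank $n$ and all $\Theta$. Taking traces in Lemma 1 gives $S_n=S_{n-d}+2dN_n$.

The number of $m$-moves starting in rank $n$ satisfies the same recursion. Indeed, the sites split into $2d$ chains along which beads move, and on each chain there is one more upward move than downward move. Both quantities vanish for $n<0$, so they are equal. Thus equality holds in every block. The statement on rows and columns follows by equivariance. ∎

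For large $h$, Zsigmondy's theorem gives a prime $\ell=\ell_h$ modulo which $q$ has order $2h$. Then $\ell>2h$ and $\ell\mid q^h+1$. Let $\mathfrak l_h$ be a prime of $\overline{\mathbb Z}[1/q]$ above $\ell$.

**Lemma 3.** *Let $\rho\in\mathrm{Irr}(G_V)$ and let $h$ be large in terms of V. For either sign $\mu$, every constituent $\rho'$ of $R_{(\mu,h,-1)}\rho$ satisfies $z_\nu(\rho')\equiv z_\nu(\rho)\pmod{\mathfrak l_h}$ for all relevant $\nu$.*

*Proof.* We may assume $\ell\nmid 2|G_V|$. Let $L=T\times G_V$, and let $t\in T$ have order $\ell$. Its eigenvalues on W are distinct and different from 1, so its centralizer is L. By (F1), $\rho'(tg)={}^*\!R_L^G\rho'(tg)$ for every $\ell'$-element $g\in L$.

The character $\rho'$ lies in the series of an $\ell'$-element. So every constituent $\theta'\otimes\sigma$ of ${}^*\!R_L^G\rho'$ has $\theta'$ of order prime to $\ell$. Such characters restrict to distinct irreducible Brauer characters of L. Their multiplicities are therefore the generalized decomposition numbers of $\rho'$ at $t$.

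Brauer's second main theorem now gives the congruence of central characters
$$\omega_{\rho'}\Big(\sum_{g\in K}g\Big)\equiv\omega_{\theta'\otimes\sigma}\Big(\sum_{g\in K\cap L}g\Big)\pmod{\mathfrak l_h}$$
for each such constituent and each conjugacy class K.

We have $\mathcal T_{W\oplus V}\cap L=\mathcal T_V$. On passing from V to $W\oplus V$, the factor $\kappa_Vq^{1-n}$ is multiplied by $-q^{-h}\equiv1$ in case (O). It is multiplied by $q^{-h}\equiv-1$ in case (Sp), and the twist by $c$ in $R_m$ cancels this sign. ∎

## 4. Proof of Theorem A

Fix a relevant $\nu$. Write $\theta=\theta_\nu$, $z=z_\nu$, $Z_V=Z_V^\nu$, and $I=R_{(\nu,1,1)}$.

Let $V'=\mathbb F_qe\oplus V\oplus\mathbb F_qf$, with $e,f$ isotropic, orthogonal to V, and $\langle e,f\rangle=1$. Put $\iota=\langle f,e\rangle=\pm1$. The stabilizer of the line $\mathbb F_qe$ is $P=(\mathrm{GL}_1\times G_V)U$. Here $|U|=q^{2n+1}$ in case (Sp) and $|U|=q^{2n}$ in case (O). With $\kappa=\kappa_V=\kappa_{V'}$, in both cases
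$$\kappa^2q^{-2n}|U|\,\theta(\iota)=1.\tag{3}$$

Let E be the idempotent of the character $\theta$ of $\mathrm{GL}_1U$, so that $I\rho=\mathbb CG_{V'}E\otimes_{G_V}\rho$. Let $w$ be the isometry with $e\mapsto f$ and $f\mapsto\iota e$ that fixes V pointwise. The element
$$X=\kappa q^{-n}|U|\,EwE$$
commutes with $G_V$, so it acts on $I\rho$ by right multiplication.

**Lemma 4.** *(a) X acts on the $\rho'$-isotypic part of $I\rho$ by the scalar $(z(\rho')-z(\rho))/(q-1)$.*

*(b) The traces of $X,X^2,X^3$ on $I\rho$, divided by $\dim I\rho$, are $0$, $1$ and $(1-q^{-1})z(\rho)$.*

*(c) On $I^2\rho$, let $X_1$ and $X_2$ come from the first and second induction. There is an endomorphism H with $(H-q)(H+1)=0$ and $HX_1H=qX_2$. Its eigenspaces for $q$ and $-1$ are parabolically induced from $\mathrm{GL}_2\times G_V$, from $(\theta\circ\det)\otimes\rho$ and $(\theta\circ\det)\mathrm{St}\otimes\rho$ respectively.*

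*Proof.* (a) We compute $Z_{V'}E=EZ_{V'}E$ by sorting the elements $t_{v,a}$.

* Those with $v\in\mathbb F_qe$ occur only in case (Sp). They lie in U, and their weights $\chi(a)$ sum to zero.
* The others with $v\perp e$ lie in $UG_V$ and map $q$-to-one onto $\mathcal T_V$. They contribute $Z_VE$.
* There remain $(q-1)|U|$ elements $t=t_{v,a}$ with $\langle e,v\rangle\neq0$. Each is U-conjugate to one that fixes V pointwise. Since $\langle e,te\rangle=a\langle e,v\rangle^2$, the Bruhat decomposition in the plane spanned by $e,f$ gives $\theta(a)EtE=EwE$.

Hence $Z_{V'}E=Z_VE+(q-1)X$, which proves (a).

(b) The normalized trace of $X^k$ is
$$(\kappa q^{-n})^k\rho(1)^{-1}\sum(\theta\otimes\rho)(u_1w\cdots u_kw),$$
summed over the $(u_i)\in U^k$ for which the product lies in P. Put $e_i=u_1w\cdots u_iw\,e$. The tuples correspond bijectively to sequences of isotropic vectors $e=e_0,e_1,\dots,e_k$ with $\langle e_{i-1},e_i\rangle=1$ and $e_k\in\mathbb F_qe$.

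The $\mathrm{GL}_1$-component of the product is $e_k/e$. Its $G_V$-component is the composite of the natural isometries
$$e_{i-1}^\perp/e_{i-1}\ \cong\ \{e_{i-1},e_i\}^\perp\ \cong\ e_i^\perp/e_i .$$

For $k=1$ there are no such sequences. For $k>1$ we may take $e_1=f$, at the cost of a factor $|U|$. For $k=2$ we get $e_2=\iota e$ and the composite is trivial, so the trace is 1 by (3).

For $k=3$ we have $e_2=a(f+v)+\iota e$ with $a\ne0$ and $v\in V$. In case (O) the isotropy of $e_2$ means $a\langle v,v\rangle=-2$. Then $e_3=\iota a^{-1}e$. The composite sends $y\in V$ first to $y-a\langle y,v\rangle f$ and then to $y+a\langle y,v\rangle v$ modulo $e$. So it equals $t_{v,a}$.

Each element of $\mathcal T_V$ arises $q-1$ times, and the terms with $v=0$ cancel. By (3) the trace is $(q-1)q^{-1}z(\rho)$.

(c) Let E now be the idempotent of $\theta\otimes\theta$ for the two-step flag. Let $\pi$ swap the two hyperbolic pairs, and put $H=\theta(-1)qE\pi E$. The quadratic relation and the eigenspaces are those of the usual Hecke operator of $\mathrm{GL}_2$.

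The elements $w_1,w_2$ defining $X_1,X_2$ satisfy $w_2=\pi w_1\pi$. This expression is reduced, so $E\pi Ew_1E\pi E=Ew_2E$. From the first step to the second, $|U|$ is multiplied by $q^2$ and $q^{-n}$ by $q^{-1}$. This gives $HX_1H=qX_2$. ∎

**Proposition 5.** *For every label, $z(\rho_\Lambda)=\pm z(\Lambda_\nu)$.*

*Proof.* First consider characters $\rho$ whose $\nu$-symbol has defect $\pm2k\ne0$. Let $\Sigma(\rho)$ be that symbol, ordered to have positive defect. Put $\eta(\rho)=z(\rho)/z(\Sigma(\rho))$.

Call $\rho$ a *parent* of $\rho'$ if $\rho'$ occurs in $I\rho$. By Lemma 2, $I\rho$ is multiplicity free, with one constituent for each addable box. Likewise, $\rho$ has one parent for each removable box.

Give a box the *residue* $q^y$ or $-q^y$, according as it moves a bead from position $y$ on runner 1 or runner 2. Adding the box increases $z(\Sigma)$ by $q-1$ times its residue. We show, by induction on the size of the bipartition, that $\eta=\pm1$ and that $\eta$ agrees on a character and its parents.

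*Sizes 0 and 1.* Let $\rho$ have empty bipartition. Then $I\rho=\rho_1+\rho_2$, with degree ratio $1:q^{2k}$ by (F5). By Lemma 4(b), the eigenvalues $x_1,x_2$ of X satisfy
$$x_1=-q^{2k}x_2,\qquad x_1x_2=-1,\qquad x_1+x_2=(1-q^{-1})z(\rho).$$
So $(x_1,x_2)=\eta\,(q^k,-q^{-k})$ for a sign $\eta$, and
$$z(\rho)=\eta\,(q^k+q^{k-1}+\dots+q^{1-k})=\eta\,z(\Sigma(\rho)).$$
The two residues are $q^k$ and $-q^{-k}$. So Lemma 4(a) gives $\eta(\rho_1)=\eta(\rho_2)=\eta$.

*Size at least 2, several parents.* Let $\rho_1',\rho_2'$ be distinct parents of $\rho''$. Lemma 1 gives $\langle I^*\rho_1',I^*\rho_2'\rangle=\langle I\rho'_1,I\rho'_2\rangle>0$, so they have a common parent $\rho$. By induction these three characters share a sign $\eta$.

The space $\mathrm{Hom}(\rho'',I^2\rho)$ has a basis indexed by $\rho_1',\rho_2'$. In this basis $X_1=\eta\,\mathrm{diag}(r_1,r_2)$, and $X_1+X_2$ is the scalar $\sigma=(z(\rho'')-z(\rho))/(q-1)$. Here $r_1,r_2$ are the residues of two distinct addable boxes, so $r_1/r_2\notin\{1,q,q^{-1}\}$.

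If H were diagonal, then $\sigma=\eta r_i(1+q^{\pm1})$ for $i=1,2$, which this excludes. But H commutes with the diagonal matrix $qX_1X_2=X_1HX_1H=HX_1HX_1$. So $X_1X_2$ is scalar. This forces $\sigma=\eta(r_1+r_2)$, that is, $\eta(\rho'')=\eta$.

*Size at least 2, one parent.* The bipartition of $\rho''$ is then a single rectangle. Choose a grandparent $\rho$ such that the two added boxes form a domino. The space $\mathrm{Hom}(\rho'',I^2\rho)$ is one-dimensional.

By Lemma 4(c), (F3), (F5) and Pieri's rule, H acts on it by $q$ for a horizontal domino and by $-1$ for a vertical one. Orbit sums suffice here, because parabolic induction has nonnegative multiplicities. So $X_2/X_1$ equals $q$, respectively $q^{-1}$, which is the ratio of the two residues. This completes the induction.

Finally, let $\Lambda_\nu$ have defect 0. For large $h$ choose a constituent $\rho_\Theta$ of $R_{(\nu,h,-1)}\rho_\Lambda$. By Lemma 2 one exists, and $\Theta_\nu$ is, up to transposition, an $(h,-1)$-move of $\Lambda_\nu$. So it has defect ±2. By Lemma 3 and the case already proved,
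$$z(\rho_\Lambda)^2\equiv z(\rho_\Theta)^2=z(\Theta_\nu)^2\equiv z(\Lambda_\nu)^2\pmod{\mathfrak l_h}.$$
Since $\ell_h\to\infty$, the two ends are equal. ∎

The involution $\tau_\nu$ negates $z_\nu$, and $\tau_{-\nu}$ fixes it. Also, $z(\Sigma)\neq 0$ unless $\Sigma=\Sigma^t$. So Theorem A follows from Proposition 5 and (F2). From now on we use this labelling, which is equivariant.

## 5. Rigidity

Call $m'=(\mu,h,-1)$ *long* if $h$ is sufficiently large in terms of the labels and beads under discussion.

**Lemma 6.** *Fix N. If $m'$ is long and $\Lambda$ has rank at most N, then $r_{m'}(\Lambda,\Theta)\ne0$ exactly when $\Theta$ is an $m'$-move of $\Lambda$. Distinct labels of rank at most N have no common $m'$-move.*

*Proof.* Suppose $r_{m'}(\Lambda,\Theta)\ne0$. By Lemma 2, $\Theta$ is an $m'$-move of $\alpha\Lambda$ for some $\alpha\in\mathcal A$. For relevant $\nu$, Lemma 3 gives
$$z((\alpha\Lambda)_\nu)\equiv z(\Theta_\nu)\equiv z(\Lambda_\nu)\pmod{\mathfrak l_h}.$$
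For large $h$ this forces $(\alpha\Lambda)_\nu=\Lambda_\nu$. For the irrelevant sign, the same follows from our convention on defects modulo 4. So $\alpha\Lambda=\Lambda$. The converse follows from the count in Lemma 2.

Two distinct labels with a common $m'$-move differ at two positions at least $h$ apart. This is impossible for large $h$, since labels of rank at most N agree outside a bounded range of positions. ∎

Call a label *quadratic* if $x$ is empty, that is, if $s^2=1$.

**Proposition 7.** *For every $m=(\nu,d,\epsilon)$ there is $\alpha_m\in\mathcal A$ such that, for quadratic labels, $r_m(\Lambda,\alpha_m\Theta)\neq0$ exactly when $\Theta$ is an $m$-move of $\Lambda$.*

*Proof.* We begin with a transport property.

> (T) Suppose $r_m(\Lambda,\Theta)\ne0$, $m'$ is long, and $\Theta_1$ is an $m'$-move of $\Theta$. Then $r_m(\Lambda_2,\Theta_1)\neq0$ for some $m'$-move $\Lambda_2$ of $\Lambda$.

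Indeed, by Lemma 6 the $(\Lambda,\Theta_1)$ entry of $r_mr_{m'}$ is $\pm r_m(\Lambda,\Theta)$, and $r_mr_{m'}=r_{m'}r_m$.

View a quadratic label as a set of beads on four runners, with distance $|\Lambda\setminus\Theta|$. Call $\Lambda$ *generic* if each of its two symbols has at least five singles. Then $\Lambda$ has distance at least 5 from $\beta\Lambda$ for every $\beta\ne1$ in $\mathcal A$.

Let $\phi$ be the shift of sites that defines $m$-moves. An $m$-move has the form
$$\Lambda=\Gamma\cup\{a\}\ \longrightarrow\ \Lambda'=\Gamma\cup\{\phi a\}.$$
If $\Lambda$ is generic, then $\beta\Lambda'$ is an $m$-move of $\Lambda$ only for $\beta=1$. By Lemma 2 there is then a unique $\alpha=\alpha(\Gamma,a)\in\mathcal A$ with $r_m(\Lambda,\alpha\Lambda')\ne0$.

*Step 1: $\alpha(\Gamma,a)$ is unchanged by long moves.* Let $\psi$ be the shift of a long type $m'$. Form a new $m$-move $\Lambda_1\to\Lambda_1'$ in one of two ways:

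1. replace one bead $b\in\Gamma$ by $\psi b$;
2. replace $a$ by $\psi a$.

The number of singles does not decrease, so $\Lambda_1$ is generic. By (T), $r_m(\Lambda_2,\alpha\Lambda_1')\ne0$ for some $m'$-move $\Lambda_2$ of $\Lambda$. By Lemma 2, some $\beta\Lambda'_1$ is an $m$-move of $\Lambda_2$. Both $\Lambda_1'$ and $\beta\Lambda_1'$ lie within distance 2 of $\Lambda$, so $\beta=1$.

Suppose the path $\Lambda\to\Lambda_2\to\Lambda_1'$ moves first the bead $u$ and then the bead $v$. As formal sums of sites,
$$\psi u-u+\phi v-v=\begin{cases}\psi b-b+\phi a-a&\text{in case 1,}\\ \psi\phi a-a&\text{in case 2.}\end{cases}$$
In case 1 this forces $u=b$. In case 2 it forces $u=a$ or $u=\phi a$, and $\phi a$ is not a bead of $\Lambda$. So $\Lambda_2=\Lambda_1$ in both cases, which proves Step 1.

*Step 2: $\alpha(\Gamma,a)$ is constant.* One or two long moves take a bead to any sufficiently high site of its symbol, on either runner. Given generic moves $(\Gamma,a)$ and $(\tilde\Gamma,\tilde a)$, first use operation 2 to arrange $a=\tilde a$.

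In each symbol, $\Gamma\setminus\tilde\Gamma$ and $\tilde\Gamma\setminus\Gamma$ are now finite sets of the same size. Use operation 1 to send one bead from each to the same high site. Repeating this makes $\Gamma=\tilde\Gamma$. Call the constant value $\alpha_m$.

*Step 3: arbitrary quadratic labels.* Composing $r_m$ with $\alpha_m$ preserves (T) and Lemma 2, so we may assume $\alpha_m=1$. Suppose $r_m(\Lambda,\Theta)\ne0$. If both symbols of $\Theta$ have at least seven singles, then $\Lambda$ is generic, and so $\Theta$ is an $m$-move of $\Lambda$. We induct on the total shortfall from seven singles.

Suppose $\Theta_\mu$ has fewer than seven singles. Choose a bead $b$ of $\Theta_\mu$ at a position that is doubly occupied in both $\Theta_\mu$ and $\Lambda_\mu$. A long move of $b$ gives a label $\Theta_1$ with two more singles.

By (T) and induction, $\Theta_1$ arises from $\Lambda$ by an $m'$-move followed by an $m$-move. Thus $\Lambda\setminus\Theta_1=(\Lambda\setminus\Theta)\sqcup\{b\}$ has at most two elements. So $\Theta$ arises from $\Lambda$ by moving at most one bead. Comparing the ranks of the symbols, and their defects modulo 4, shows that this is an $m$-move.

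The converse again follows from the count in Lemma 2. ∎

## 6. The elements $\alpha_m$ are trivial

Let $L=M\times G_{V_0}\subset G_V$. Let $\xi$ be a class function on M, let $\rho\in\mathrm{Irr}(G_{V_0})$, and put $f=\tilde R_L^G(\xi\otimes\rho)$. Consider the identity
$$f(Z_V^\nu)=z_\nu(\rho)\,f(1)\qquad(\nu\text{ relevant}).\tag{4}$$

**Proposition 8.** *For every $m$ we have $\alpha_m=1$. Identity (4) holds whenever $\rho$ has a quadratic label. Formula (2) holds when $L'=G$, M is an elementary torus and $s^2=1$.*

*Proof.* We first note how (2) follows from the first assertion. Suppose $\alpha_m=1$, and suppose also that $\alpha_{(+,d,\epsilon)}=1$ in case (O). The second condition describes Lusztig induction in the even orthogonal factors of C, and (F4) describes it in the odd orthogonal factor.

Then the matrices of the two sides of (2), composed with the twist in (1), are both supported exactly on the $m$-moves. By Lemma 2 each is constant on its support within every block $\mathcal O\times\mathcal O'$. By (F3) they have the same block sums. So they are equal.

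**Case (O).** Put $\mathrm{st}(K)=\varepsilon_K|K|_p$. The reflections in L are those of $G_{V_0}$. So (F1) gives
$$\frac{f(1)}{|G|}=\frac{\mathrm{st}(L)}{\mathrm{st}(G)}\,\frac{\xi(1)\rho(1)}{|L|},$$
$$\frac1{|G|}\sum_{t\in\mathcal T_V}\theta_\nu(a)f(t)=\frac{\xi(1)}{|L|}\sum_{t\in\mathcal T_{V_0}}\frac{\mathrm{st}(L_t)}{\mathrm{st}(G_t)}\,\theta_\nu(a)\rho(t),$$
where $t=t_{v,a}$. Since $G_t=\mathrm{SO}_{2n-1}$, we have $\mathrm{st}(G)/\mathrm{st}(G_t)=-\epsilon_Vq^{n-1}$. The same formula, with $V_0$ in place of V, holds for L. This proves (4).

Write $\alpha_m=\tau_\nu^i\tau_{-\nu}^j$ with $i,j\in\{0,1\}$. Choose a quadratic label with $z(\Lambda_{-\nu})\ne0$. Every constituent of $f=R_m\rho_\Lambda$ has $z_{-\nu}=(-1)^jz(\Lambda_{-\nu})$, and $f(1)\neq0$. So (4) gives $j=0$.

Let $\zeta_V$ be the linear character with $\zeta_V(t_{v,a})=\theta_\nu(a)$. It is trivial for $\nu=+$ and is a spinor character for $\nu=-$, so it lies in the series of the scalar $\nu$. There are $q^{n-1}(q^n-\epsilon_V)$ reflections, so $z_\nu(\zeta_V)=\epsilon_Vq^n-1$. Its $\nu$-symbol is therefore $\binom n0$ if $\epsilon_V=1$ and $\binom{-}{n,0}$ if $\epsilon_V=-1$.

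By (F1), ${}^*\!R_L^G\zeta=\zeta|_L$. So $\zeta_{W\oplus V}$ occurs in $R_m\zeta_V$. Take V to be a hyperbolic plane. The symbol of $\zeta_{W\oplus V}$ is a $(d,\epsilon)$-move of $\binom10$, and its transpose is not. Hence $i=0$.

**Case (Sp).** Our convention on defects gives $\alpha_m\in\{1,c\}$.

First let $\nu=-$. Let $\omega_V$ be the Weil character with $\omega_V(t_{v,a})=\chi(a)\gamma q^{n-1}$. We use the following standard properties [Ho], [Gé].

* It is multiplicative on orthogonal sums.
* We have $\omega_V(-u)=\chi(-1)^n$ for unipotent $u$.
* Its two constituents $\omega_V^\pm$ have degrees $(q^n\pm1)/2$ and take the values $\frac12(\omega_V(t)\pm1)$ at transvections $t$.

The $\omega_V^\pm$ correspond to linear characters of $C=\mathrm O_{2n}^\pm$. From the values above, $z_-(\omega_V^\pm)=q^n\mp1$. So their symbols $\Lambda_-$ are $\binom n0$ and $\binom{n,0}{-}$ respectively.

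Take $\dim V=2$ and $L=T\times G_V$. Considering Lusztig series, we have ${}^*\!R_L^G\,\omega_{W\oplus V}=\theta\otimes g$ for some $g$, where $\theta$ has order 2. Each of $\binom{d+1}0$ and $\binom{d+1,0}{-}$ arises by exactly one $(d,\epsilon)$-move. They arise from $\binom10$ and $\binom{1,0}{-}$ if $\epsilon=1$, and from $\binom{-}{1,0}$ and $\binom01$ if $\epsilon=-1$. Taking account of the twist in $R_m$, Proposition 7 gives in both cases
$$g=\alpha_m(\pm\omega_V^+\pm\omega_V^-).$$

On the other hand, apply (F1) at $(-1_W,1_V)$, whose centralizer is $G_W\times G_V$. This gives
$$\theta(-1)\,g(u)=\chi(-1)^d\,\omega_V(u)\qquad\text{for unipotent }u\in G_V.$$
Taking $u=1$ shows that the two signs in $g$ agree. Taking $u$ to be a transvection then shows that $\alpha_m=1$.

So (2) holds for $m=(-,d,\epsilon)$. The map J scales degrees by a constant, and it carries $z_-$ to the function $z_+$ of the factor $C_-$. Thus (4) for $f=R_m\rho$, with $\rho$ quadratic, follows from (4) in case (O).

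In case (Sp), identity (4) involves only the values of $f$ at unipotent elements. By (F1) these do not depend on the character $\theta$ of T. So (4) also holds for $m=(+,d,\epsilon)$. Applying it to a label with $z(\Lambda_-)\ne0$ gives $\alpha_m=1$.

Finally, let M be arbitrary. On unipotent elements, $f$ is a linear combination of functions $R_{m_1}\cdots R_{m_k}\rho$ with every $m_i$ of the form $(+,d_i,\epsilon_i)$. All their constituents have the same symbol $\Lambda_-$ as $\rho$. This proves (4). ∎

## 7. Proof of Theorem B

**The groups Sp and O.** Fix $x$. Let $M_x$ be dual to $C_0$, and let $\xi_x\in\mathrm{Irr}(M_x)$ correspond to $x$. Define an operator on $\mathcal K$ by $P_x\rho=\tilde R_{M_x\times G_V}^{\,G}(\xi_x\otimes\rho)$. We claim that
$$P_x\,\rho_{(\emptyset,\Lambda_+,\Lambda_-)}=\pm\rho_{(x,\Lambda_+,\Lambda_-)}.\tag{5}$$

Up to a power of $c$, the operator $P_x$ is a linear combination of products of operators $R_{T,\theta}$ with $\theta^2\ne1$. Their adjoints kill every character $\rho$ with a quadratic label. Hence Lemma 1 gives $\|P_x\rho\|=\|P_x\mathbf 1\|$, and $\|P_x\mathbf 1\|=1$ by (F3).

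So $P_x\rho$ is irreducible up to sign, and the sign is that of its degree. By (F3) it lies in the $\mathcal A$-orbit claimed in (5). By (4) it has the same values $z_\nu$ as $\rho$. Theorem A now gives (5). This is (2) for $M_x\times G_V$, whose dual contains C.

Next let $K=T_0\times T_1\times G_{V_1}$, where $T_0$ and $T_1$ are products of elementary tori. Suppose that $s$ has no eigenvalue ±1 on $T_0^*$ and has square 1 on the other two factors. Then (2) holds for $K\subset G$. To see this, induce in three stages:

1. induce the factors of $T_1$, using Proposition 8;
2. induce from $T_0$ to $M_x$, using the defining property of $J^{M_x}$;
3. apply (5).

Now let $L=M\times G_{V_0}$ and $s$ be arbitrary. All class functions on M are uniform, and (5) applies to $G_{V_0}$. So $\mathbb C\,\mathcal E(L,s)$ is spanned by functions induced from subgroups K of the kind just treated. Formula (2) holds for $K\subset G$, and it holds for $K\subset L$ factor by factor. By transitivity it holds for $L\subset G$. The case $L\subset L'$ then follows factor by factor.

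**The groups SO.** Let $L\subset\mathrm O(V)$ be a Levi subgroup, possibly $\mathrm O(V)$ itself. Let $C^\circ\subset C'\subset C$ be the connected centralizer of $s$, its centralizer in $L^{*\circ}$, and its centralizer in $L^*$. We choose a bijection $\varphi\mapsto\sigma_\varphi$ from $\mathcal E(C',1)$ to $\mathcal E(L^\circ,s)$ such that, after linear extension,
$$\text{(a)}\ \ \sigma_{\mathrm{Ind}_{C^\circ}^{C'}\lambda}=\mathrm{Res}\,\tilde\rho_\lambda,\qquad\qquad\text{(b)}\ \ J^L(\mathrm{Ind}_{L^\circ}^L\sigma_\varphi)=\mathrm{Ind}_{C'}^C\varphi .$$

Bijections satisfying (a) exist and are Jordan decompositions [Lu88]. If $\varphi$ is induced from $C^\circ$, then (a) determines $\sigma_\varphi$, and (b) follows from (F3).

Otherwise both symbols are nondegenerate. Then $\lambda$ has two extensions to $C'$, and $\mathrm{Res}\,\tilde\rho_\lambda$ has two constituents. On each side, these induce to the two $\tau_+\tau_-$-orbit sums in an $\mathcal A$-orbit of size four. So exactly one matching satisfies (b).

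For $\varphi$ induced from $C^\circ$, formula (2) follows from (a) and the connected-centre theorem in (F3). In the remaining case $\varphi$ extends to C, and C meets both components of $G^*$. Lusztig induction then commutes with restriction to the determinant-one subgroups, on both sides. By (b) and Frobenius reciprocity, so do the Jordan decompositions. Hence (2) follows by restriction from case (O). ∎

## 8. Proof of Theorem C

(i) Each family $J\circ\alpha$ with $\alpha\in\mathcal A$ satisfies (2), because $\mathcal A$ commutes with Lusztig induction. This gives two families in case (Sp) and four in case (O). They are already distinct on the hyperbolic plane.

Conversely, by (F2) any family has the form $J\circ\pi$, where $\pi$ permutes each $\mathcal A$-orbit. If it satisfies (2), then $\pi$ commutes with all $R_m$ and all $P_x$. So $\pi$ preserves $m$-moves between quadratic labels. In case (Sp) we let $\pi$ fix the ordered symbol $\Lambda_+$.

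For generic $\Lambda$ write $\pi\Lambda=\alpha(\Lambda)\Lambda$. The element $\alpha(\Lambda)$ is constant along moves between generic labels. As in Step 2 of Proposition 7, any two generic labels can be carried to a common label by long moves. So $\alpha(\Lambda)$ is constant, and we may assume it is 1.

Every quadratic label can be made generic by long moves. By Lemma 6, a long move determines its source among the labels of bounded rank. So $\pi$ fixes every quadratic label, and by (5) it fixes every label.

(ii) Let $\rho$ be a Weil constituent of $\mathrm{SL}_2(q)$, and let $T^\pm$ be the tori of order $q\mp1$. For the series of $\mathrm{Sp}_4(q)$ containing $R_{T^\pm,1}\rho$ we have $C_+=\mathrm{SO}_3$. On the dual side, the two inductions send a unipotent character $\lambda$ of $C_-$ to $(1\pm\mathrm{St})\otimes\lambda$. These have the same constituents. So, without the twist, (2) would force $R_{T^+,1}\rho$ and $R_{T^-,1}\rho$ to have the same constituents.

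However, Theorem B gives
$$R_{T^+,1}\,\rho=\rho_1+\rho_2,\qquad R_{T^-,1}\,\rho=\rho_1^c-\rho_2^c,$$
where $J\rho_1=1\otimes J\rho$ and $J\rho_2=\mathrm{St}\otimes J\rho$. These four characters are distinct, because the symbol $\Lambda_-$ of $\rho$ is nondegenerate. ∎

## References

* [AM22] P. Arote, M. Mishra, *Harish-Chandra induction and Jordan decomposition of characters*, arXiv:2209.00574 (withdrawn; cited only for the question).
* [AM26] P. Arote, M. Mishra, *Pinned Jordan decomposition and Harish-Chandra induction for finite reductive groups*, arXiv:2605.03036.
* [AMR] A.-M. Aubert, J. Michel, R. Rouquier, *Correspondance de Howe pour les groupes réductifs sur les corps finis*, Duke Math. J. 83 (1996).
* [BM] C. Bonnafé, J. Michel, *Computational proof of the Mackey formula for q > 2*, J. Algebra 327 (2011).
* [Ca] R. Carter, *Finite Groups of Lie Type*, Wiley, 1985.
* [DM] F. Digne, J. Michel, *Groupes réductifs non connexes*, Ann. Sci. ENS 27 (1994).
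* [DVV] O. Dudas, M. Varagnolo, E. Vasserot, *Categorical actions on unipotent representations of finite classical groups*, Contemp. Math. 683 (2017).
* [Et] A. Eteve, *Jordan decomposition, categorical traces and Deligne–Lusztig theory*, arXiv:2501.04113.
* [FS86] P. Fong, B. Srinivasan, *Generalized Harish-Chandra theory for unipotent characters of finite classical groups*, J. Algebra 104 (1986).
* [FS89] P. Fong, B. Srinivasan, *The blocks of finite classical groups*, J. reine angew. Math. 396 (1989).
* [Gé] P. Gérardin, *Weil representations associated to finite fields*, J. Algebra 46 (1977).
* [GM] M. Geck, G. Malle, *The Character Theory of Finite Groups of Lie Type*, Cambridge, 2020.
* [Ho] R. Howe, *On the character of Weil's representation*, Trans. AMS 177 (1973).
* [LM] F. Lübeck, G. Malle, *A Murnaghan–Nakayama rule for values of unipotent characters in classical groups*, arXiv:1508.01627.
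* [LSZ] P. Li, P. Shan, J. Zhang, *Categorical action for finite classical groups and its applications: characteristic 0*, arXiv:2311.15229.
* [Lu77] G. Lusztig, *Irreducible representations of finite classical groups*, Invent. Math. 43 (1977).
* [Lu88] G. Lusztig, *On the representations of reductive groups with disconnected centre*, Astérisque 168 (1988).
* [LY] G. Lusztig, Z. Yun, *Endoscopy for Hecke categories, character sheaves and representations*, arXiv:1904.01176.
* [Ma] G. Malle, *The decomposition of Lusztig induction in classical groups*.
* [Pan] S.-Y. Pan, *On the unicity and the ambiguity of Lusztig parametrizations for finite classical groups*, arXiv:2206.04900.
* [Wal] J.-L. Waldspurger, *Une conjecture de Lusztig pour les groupes classiques*, Mém. SMF 96 (2004).
* [Wan] Z. Wang, *Lusztig's Jordan decomposition and a finite field instance of relative Langlands duality*, arXiv:2406.17514.
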